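\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ques}[thm]{Question}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\F}{\mathbf{F}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\HFK}{\widehat{HFK}}
\newcommand{\red}{\mathrm{red}}
\DeclareMathOperator{\lk}{lk}

\title{Heegaard Floer homology and characterizing slopes of pretzel knots}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
A slope is characterizing for a knot if the corresponding surgery determines that knot among all knots in $S^3$. We prove that every non-integer slope is characterizing for each of the pretzel knots $P(-3,3,2m+1)$. To our knowledge, this is the first infinite family of hyperbolic knots with that property. The main step is a genus detection theorem for non-integral surgeries, with no lower bound on the numerator or denominator. As a consequence, we find all the characterizing slopes of $P(-3,3,5)$: they are zero and the non-integers.
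\end{abstract}

\section{Introduction}

Write $S^3_r(K)$ for the result of $r$-surgery on a knot $K\subset S^3$, and $\cong$ for orientation-preserving homeomorphism. A slope $r\in\Q$ is \emph{characterizing} for $K$ if $S^3_r(K')\cong S^3_r(K)$ forces $K'$ to be isotopic to $K$. Knots are unoriented, and $\overline K$ denotes the mirror image of $K$.

The study of cosmetic surgeries compares the surgeries on $K$ with other surgeries on $K$ or on $\overline K$. Following work of Ni--Wu \cite{NW}, Hanselman \cite{Han} and Daemi--Lidman--Miller Eismeier \cite{DLM}, a recent preprint proves that no nontrivial knot has purely cosmetic surgeries \cite{OAI}. Varvarezos \cite{Var} ruled out chirally cosmetic surgeries on families of pretzel knots and Whitehead doubles, by combining Heegaard Floer homology with finite type invariants. Ren \cite{Ren} has since found chiral hyperbolic knots with $S^3_r(K)\cong S^3_r(\overline K)$. Here we take up the stronger problem, in which the second knot is arbitrary.

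Every slope is characterizing for the unknot \cite{KMOS}, the trefoils and the figure-eight knot \cite{OSzTref}. Lackenby \cite{Lac} showed that every knot has some characterizing slopes. In the other direction, Baker and Motegi \cite{BM} found knots with infinitely many non-characterizing integer slopes. McCoy \cite{McC} conjectured that each knot has only finitely many non-characterizing slopes outside $\Z$. He proved this for denominators at least $3$, and in full for a class of knots that includes the Floer thin ones. These theorems leave a finite set of slopes undecided for each knot, which raises the following question.

\begin{ques}\label{q:all}
For which knots is every non-integer slope characterizing?
\end{ques}

Sorya \cite{Sor} showed that composite knots have this property. As far as we know, the only hyperbolic examples so far are the figure-eight knot and, by work of Baldwin and Sivek \cite{BS52}, the knot $5_2$ and its mirror. The difficulty lies with short slopes. Hyperbolic geometry does not control these, and a knot of large genus might fit its Floer homology into a small number of Spin$^c$ structures. Our main obstruction excludes this for a class of genus one knots. Floer homology has coefficients in $\F=\Z/2$ unless stated otherwise.

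\begin{thm}\label{thm:main}
Let $K$ be a genus one knot with $V_0(K)=0$ such that $\HFK(K,1)$ lies in a single Maslov grading. Suppose that $S^3_r(K')\cong S^3_r(K)$, where $r>0$ is not an integer. Then $K'$ has genus one, and $\HFK(K',1)\cong\HFK(K,1)$ as graded vector spaces.
\end{thm}

We apply this to the pretzel knots
\[
K_m=P(-3,3,2m+1),\qquad m\in\Z .
\]
They are Montesinos knots and not torus knots, so they are hyperbolic \cite{Oer}. We also treat $D$, the positively clasped $2$-twisted Whitehead double of the right-handed trefoil.

\begin{thm}\label{thm:app}
Let $K$ be one of the knots $K_m$, $D$ or $\overline D$. Then every non-integer slope is characterizing for $K$. More precisely, suppose that $S^3_r(K')\cong S^3_r(K)$ with $r\neq0$ and $K'\neq K$. Then $K'$ is fibered, $g(K')\geq2$, and $r$ is an integer dividing $2g(K')-2$.
\end{thm}

Baldwin and Sivek \cite{BS0} proved that $0$ is characterizing for these knots. Hence each of their surgeries determines them among all non-fibered knots. In particular, they have no chirally cosmetic surgeries (Corollary~\ref{cor:chiral}).

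Integer slopes really are exceptional in Theorem~\ref{thm:app}. Combining it with \cite{BS0} and with an example of Baker and Motegi gives a complete answer for one knot and its mirror.

\begin{thm}\label{thm:complete}
A slope $r$ is characterizing for $P(-3,3,5)$ if and only if $r=0$ or $r\notin\Z$.
\end{thm}

We know of no earlier knot that has a non-characterizing slope and whose characterizing slopes have all been determined. We do not settle McCoy's conjecture in general, nor the nonzero integer slopes of the remaining $K_m$.

The outline of the proof follows the treatment of $5_2$ in \cite{BS52}. One recovers knot Floer homology from the surgery, and then applies the classification in \cite{BSnf} and the finite type obstruction of Ito \cite{Ito}. The idea of comparing the gradings of repeated summands in the surgery formula appears in \cite{Han} and \cite{McC}. What we add is an argument of this kind that works for every non-integer slope and does not require knowing how a homeomorphism acts on Spin$^c$ structures.

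\section{Obstructions from Heegaard Floer Homology}

\subsection{The surgery formula}

We recall the facts we need from \cite{OSzRat} and \cite{NW}. Let $C=CFK^\infty(K)$, with its Maslov grading, and put
\[
A_k=H_*\bigl(C\{\max(i,j-k)\geq0\}\bigr),\qquad B=H_*\bigl(C\{i\geq0\}\bigr).
\]
The module $B$ is a tower $\F[U,U^{-1}]/U\F[U]$ whose lowest element has grading $0$. Each $A_k$ contains a tower, namely the image of a high power of $U$. The quotient of $A_k$ by this tower is a finite-dimensional space $A_k^{\red}$, and $\dim A_k^{\red}=\dim A_{-k}^{\red}$.

There are homogeneous surjections $v_k,h_k\colon A_k\to B$, and $v_k$ preserves the grading. On the tower they act as $U^{V_k}$ and $U^{H_k}$, where
\[
V_k\geq V_{k+1}\geq0,\qquad H_k=V_{-k}=V_k+k.
\]
Thus the tower of $A_k$ begins in grading $-2V_k$. If $|k|\geq g(K)$, then $A_k^{\red}=0$ and $V_{|k|}=0$.

\begin{lem}\label{lem:top}
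Let $K$ have genus $g\geq1$.
\begin{enumerate}
\item If $V_0(K)=0$, then $A_{g-1}^{\red}$ is isomorphic to $\HFK(K,g)$ with its grading lowered by $2$. In particular, it is nonzero.
\item If $g=1$ and $\HFK(K,1)$ vanishes in Maslov grading $0$, then $V_0(K)=0$.
\end{enumerate}
\end{lem}

\begin{proof}
The map $v_{g-1}$ is induced by a quotient map of complexes with kernel $C\{i<0,\,j\geq g-1\}$. The homology of this kernel is that of $C\{i=-1,\,j=g-1\}$, which is $\HFK(K,g)$ with its grading lowered by $2$. Since $v_{g-1}$ is onto, this group is $\ker v_{g-1}$. It is nonzero by genus detection \cite{OSzGen}.

If $V_0=0$, then $v_{g-1}$ is an isomorphism on the tower, so its kernel maps isomorphically to $A_{g-1}^{\red}$. This proves (1). If $g=1$ and $V_0>0$, then the tower of $A_0$ has a nonzero element in grading $-2$, and this element lies in $\ker v_0$. This proves (2).
\end{proof}

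Let $p,q>0$ be coprime. The Spin$^c$ structures on $S^3_{p/q}(K)$ are labelled by $i\in\{0,\dots,p-1\}$. For each $N\in\Z$, take a copy $A^{(N)}$ of $A_{\lfloor N/q\rfloor}$ and a copy $B^{(N)}$ of $B$. Define
\[
\Phi_i\colon\bigoplus_{N\equiv i\ (p)}A^{(N)}\longrightarrow\bigoplus_{N\equiv i\ (p)}B^{(N)}
\]
by using $v$ to map $A^{(N)}$ to $B^{(N)}$, and $h$ to map $A^{(N)}$ to $B^{(N+p)}$. Shift the gradings of the summands so that $\Phi_i$ has degree $-1$. The surgery formula says that $\Phi_i$ is onto, and that its kernel is $HF^+(S^3_{p/q}(K),i)$ as a relatively graded module. By \cite[Proposition 1.6]{NW}, the correction terms are
\begin{equation}\label{eq:d}
d(S^3_{p/q}(K),i)=d(S^3_{p/q}(O),i)-2\max\bigl(V_{\lfloor i/q\rfloor},H_{\lfloor(i-p)/q\rfloor}\bigr),
\end{equation}
where $O$ is the unknot.

\begin{lem}\label{lem:V}
If $r>0$, $V_0(K)=0$ and $S^3_r(K')\cong S^3_r(K)$, then $V_0(K')=0$.
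\end{lem}

\begin{proof}
For $K$, all the maxima in \eqref{eq:d} vanish. The sum of the correction terms is an invariant of the oriented manifold, and the maxima are nonnegative. So they vanish for $K'$ as well. Taking $i=0$ gives $V_0(K')=0$.
\end{proof}

For a rational homology sphere $Y$, let $HF_{\red}(Y,\mathfrak s)$ be the quotient of $HF^+(Y,\mathfrak s)$ by its tower. We define the \emph{height} of a nonzero homogeneous element to be its grading minus $d(Y,\mathfrak s)$. An orientation-preserving homeomorphism may permute the Spin$^c$ structures, but it preserves heights.

\begin{lem}\label{lem:red}
Suppose that $V_0(K)=0$. Then
\[
HF_{\red}(S^3_{p/q}(K),i)\cong\bigoplus_{N\equiv i\ (p)}A^{\red}_{\lfloor N/q\rfloor}.
\]
For $N\geq0$, an element of grading $\gamma$ in the summand indexed by $N$ has height $\gamma+\sigma(N)$, where
\begin{equation}\label{eq:sigma}
\sigma(N)=2\sum_{\substack{j\geq1\\ jp\leq N}}\left\lfloor\frac{N-jp}{q}\right\rfloor .
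\end{equation}
\end{lem}

\begin{proof}
All the numbers $V_k$ and $H_k$ agree with those of the unknot. Hence the restriction of $\Phi_i$ to the sum of the towers is the map $\Phi_i$ for the unknot. It is onto, and its kernel is a single tower, which begins in the same grading as the tower of $A^{(i)}$. The snake lemma now gives a graded exact sequence
\[
0\longrightarrow(\text{tower})\longrightarrow\ker\Phi_i\longrightarrow\bigoplus_{N\equiv i\ (p)}A^{\red}_{\lfloor N/q\rfloor}\longrightarrow0 .
\]
This proves the first assertion.

For $N\geq0$, let $a_N$ be the grading, in the surgery formula, of the lowest element of the tower of $A^{(N)}$. Both $A^{(N)}$ and $A^{(N+p)}$ map to $B^{(N+p)}$. On the towers, the first map is $U^{\lfloor N/q\rfloor}$ and the second is an isomorphism. Therefore
\[
a_{N+p}=a_N+2\lfloor N/q\rfloor ,
\]
and induction gives $a_N=a_i+\sigma(N)$. For $k\geq0$, the tower of $A_k$ begins in unshifted grading $0$. So an element of unshifted grading $\gamma$ lies $\gamma+\sigma(N)$ above $a_i$, as claimed.
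\end{proof}

Each value of $\lfloor N/q\rfloor$ is taken by exactly $q$ integers $N$. Thus, when $V_0(K)=0$,
\begin{equation}\label{eq:dim}
\dim HF_{\red}(S^3_{p/q}(K))=q\sum_{k\in\Z}\dim A_k^{\red}.
\end{equation}

\subsection{The main obstruction}

The proof of Theorem~\ref{thm:main} weighs two constraints against each other. Heights force any nonzero $A_k^{\red}(K')$ to have $k$ small compared with the slope. The number of Spin$^c$ structures carrying reduced homology forces the opposite.

\begin{lem}\label{lem:jump}
Let $p,q>0$ be coprime with $q\geq2$, and suppose that $kq\geq p$. Then $\sigma$ is not constant on $\{kq,kq+1,\dots,kq+q-1\}$.
\end{lem}

\begin{proof}
Since $q$ does not divide $p$, there is an $N$ with $kq<N<kq+q$ and $N\equiv p\pmod q$. Compare the sums \eqref{eq:sigma} for $N-1$ and $N$. No term decreases, and any new term is nonnegative. The term $j=1$ is present in both sums, because $N-1\geq kq\geq p$. It increases by one, because $q$ divides $N-p$. Hence $\sigma(N)>\sigma(N-1)$.
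\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $r=p/q$ in lowest terms, so that $q\geq2$, and put $Y=S^3_r(K)$. Let $\HFK(K,1)$ lie in grading $\gamma+2$. By Lemma~\ref{lem:top}, the only nonzero reduced group of $K$ is $A_0^{\red}$, and it lies in grading $\gamma$. It occurs in the summands $N=0,\dots,q-1$, and $\sigma$ vanishes on these. Lemma~\ref{lem:red} therefore gives two facts about $Y$:
\begin{enumerate}
\item[(a)] every nonzero homogeneous element of $HF_{\red}(Y)$ has height $\gamma$;
\item[(b)] $HF_{\red}(Y)$ is nonzero in exactly $\min(p,q)$ Spin$^c$ structures.
\end{enumerate}

By Lemma~\ref{lem:V}, we may apply Lemma~\ref{lem:red} to $K'$ as well. Suppose that $A_k^{\red}(K')\neq0$ for some $k\geq1$. A nonzero homogeneous element of this group appears in each of the summands $N=kq,\dots,kq+q-1$. By (a), the function $\sigma$ is constant on this range. Lemma~\ref{lem:jump} then shows that
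\begin{equation}\label{eq:small}
kq<p.
\end{equation}
In particular, $q<p$.

The group $A_{-k}^{\red}(K')$ is also nonzero. So the reduced homology is nonzero on both of the following subsets of $\Z/p$:
\[
\{kq,\dots,kq+q-1\}\qquad\text{and}\qquad\{-kq,\dots,-kq+q-1\}.
\]
Each has $q$ elements, so by (b) they coincide. An interval in $\Z/p$ of length less than $p$ determines its first point. Hence $p$ divides $2kq$, and so $p$ divides $2k$. This gives $kq\geq2k\geq p$, contradicting \eqref{eq:small}.

We conclude that $A_k^{\red}(K')=0$ for all $k\neq0$, and Lemma~\ref{lem:top} gives $g(K')\leq1$. The knot $K'$ is nontrivial because $HF_{\red}(Y)\neq0$. By \eqref{eq:dim} and (a), the group $A_0^{\red}(K')$ has the same dimension as $A_0^{\red}(K)$ and lies in grading $\gamma$. Lemma~\ref{lem:top} finishes the proof.
\end{proof}

\begin{rmk}\label{rmk:one}
The last step does not use $q\geq2$. Let $K$ be as in Theorem~\ref{thm:main}, let $r$ be any positive slope, and suppose that $K'$ is already known to have genus at most one. Then $S^3_r(K')\cong S^3_r(K)$ implies that $g(K')=1$ and that $\HFK(K',1)\cong\HFK(K,1)$ as graded spaces.
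\end{rmk}

\subsection{Combining with other invariants}

We need one classification theorem and one finite type obstruction.

\begin{thm}[Baldwin--Sivek \cite{BSnf}]\label{thm:BS}
Let $J$ be a genus one knot with $\dim_\Q\HFK(J,1;\Q)=2$. Up to mirror image, $J$ is one of the following:
\begin{itemize}
\item $5_2$, $15n_{43522}$, or the negatively clasped $2$-twisted Whitehead double of the right-handed trefoil, all with Alexander polynomial $2t-3+2t^{-1}$;
\item $D$ or some $K_m$, all with Alexander polynomial $-2t+5-2t^{-1}$.
\end{itemize}
Conversely, every knot listed satisfies the hypothesis.
\end{thm}

Let $a_2(J)=\frac12\Delta_J''(1)$. Writing $V_J(t)$ for the Jones polynomial, let
\[
v_3(J)=-\tfrac1{36}V_J'''(1)-\tfrac1{12}V_J''(1).
\]
If $S^3_r(J)\cong S^3_r(J')$ with $r\neq0$, then $a_2(J)=a_2(J')$, by the surgery formula for the Casson--Walker invariant \cite{BL}. Ito computed the degree two part of the LMO invariant of $S^3_r(J)$. It is the sum of a nonzero multiple of $v_3(J)/r$ and terms that depend only on $r$ and $\Delta_J$. This has the following consequence.

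\begin{thm}[Ito \cite{Ito}]\label{thm:Ito}
If $r\neq0$, $\Delta_J=\Delta_{J'}$ and $S^3_r(J)\cong S^3_r(J')$, then $v_3(J)=v_3(J')$.
\end{thm}

\section{Applications}

\subsection{Pretzel knots and a Whitehead double}

Let $\mathcal K$ be the collection consisting of all the $K_m$ together with $D$ and $\overline D$. Since $\overline{K_m}=K_{-m-1}$, it is closed under taking mirror images.

\begin{lem}\label{lem:data}
For each $K\in\mathcal K$, the group $\HFK(K,1)$ is two-dimensional and lies in a single Maslov grading. That grading is $1$ for $K_m$, $-1$ for $D$, and $3$ for $\overline D$. Furthermore, $V_0(K)=0$, and the numbers $v_3(K_m)$ are pairwise distinct.
\end{lem}

\begin{proof}
The knot $K_0$ is the stevedore knot. It is alternating with signature zero, so $\HFK(K_0,1)$ is two-dimensional and lies in grading $1$. The knots $K_m$ and $K_{m+1}$ differ by a crossing change in the third band. The oriented resolution of that crossing is the two-component unlink, whose knot Floer homology lies in Alexander grading $0$. So the skein exact sequence \cite{OSzHFK} gives graded isomorphisms $\HFK(K_m,1)\cong\HFK(K_{m+1},1)$.

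The statement for $D$ is a case of Hedden's computation \cite{Hed}; see also the table in \cite{BSnf}. Taking the mirror image replaces Maslov grading $d$ by $2-d$ in Alexander grading $1$, which gives the statement for $\overline D$. In every case, $V_0=0$ follows from Lemma~\ref{lem:top}.

Put $f_m=V_{K_m}-1$. The skein relation for the Jones polynomial gives $f_{m+1}=t^{2\epsilon}f_m$, where $\epsilon=\pm1$ does not depend on $m$. We have
\[
f_m(1)=f_m'(1)=0,\qquad f_m''(1)=-6a_2(K_m)=12.
\]
Hence $f_{m+1}'''(1)=f_m'''(1)+72\epsilon$, and so $v_3(K_{m+1})=v_3(K_m)-2\epsilon$.
\end{proof}

\begin{lem}\label{lem:genusone}
Let $K\in\mathcal K$ and $r>0$. If $g(K')\leq1$ and $S^3_r(K')\cong S^3_r(K)$, then $K'=K$.
\end{lem}

\begin{proof}
By Remark~\ref{rmk:one}, the knot $K'$ has genus one and $\HFK(K',1)\cong\HFK(K,1)$. This group is two-dimensional and lies in an odd grading, so its Euler characteristic is $-2$. Thus $\Delta_{K'}=-2t+5-2t^{-1}$.

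The dimension of $\HFK(K',1;\Q)$ is at least the absolute value of the Euler characteristic, and at most the dimension over $\F$. So it equals $2$, and Theorem~\ref{thm:BS} shows that $K'\in\mathcal K$.

By Lemma~\ref{lem:data}, the Maslov grading distinguishes $D$ and $\overline D$ from each other and from the pretzel knots. If $K$ and $K'$ are both pretzel knots, then $v_3(K)=v_3(K')$ by Theorem~\ref{thm:Ito}. Lemma~\ref{lem:data} then gives $K=K'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:app}]
Suppose that $S^3_r(K')\cong S^3_r(K)$ with $r\neq0$ and $K'\neq K$. After mirroring both knots if necessary, we may assume that $r>0$. By Lemma~\ref{lem:genusone}, the genus $g=g(K')$ is at least $2$. By Lemma~\ref{lem:data}, the knot $K$ satisfies the hypotheses of Theorem~\ref{thm:main}. Hence $r$ is an integer.

Lemma~\ref{lem:V} and equation \eqref{eq:dim} give $\sum_k\dim A_k^{\red}(K')=2$. By Lemma~\ref{lem:top}, the two groups $A_{\pm(g-1)}^{\red}(K')$ both have dimension $\dim\HFK(K',g)>0$. So this dimension is $1$, and $K'$ is fibered \cite{Ni}.

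Finally, the reduced homology of $S^3_r(K)$ lies in a single Spin$^c$ structure. Applying Lemma~\ref{lem:red} to $K'$ gives $g-1\equiv-(g-1)\pmod r$.
\end{proof}

\subsection{Chirally cosmetic surgeries}

\begin{cor}\label{cor:chiral}
If $K\in\mathcal K$ and $r\neq r'$, then $S^3_r(K)\not\cong-S^3_{r'}(K)$.
\end{cor}

\begin{proof}
Suppose otherwise. The first homology shows that the numerators of $r$ and $r'$ have the same absolute value, and this value is nonzero because $r\neq r'$. Applying \eqref{eq:dim} to $K$ and to $\overline K$ gives $\dim HF_{\red}(S^3_{p/q}(K))=2|q|$. Hence $r'=-r$, and so $S^3_r(\overline K)\cong S^3_r(K)$. But $\overline K$ has genus one, and it differs from $K$ by Lemma~\ref{lem:data}. This contradicts Theorem~\ref{thm:app}.
\end{proof}

\section{Integer slopes}

Let $K=P(5,-3,3)=P(-3,3,5)$. In view of Theorem~\ref{thm:app} and \cite{BS0}, Theorem~\ref{thm:complete} reduces to the following statement. It is due to Baker and Motegi \cite{BM}. For completeness, we give a proof that uses the torus in the zero-surgery.

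\begin{thm}\label{thm:BM}
For each integer $n\neq0$, there is a knot $J_n$ with $S^3_n(J_n)\cong S^3_n(K)$ and
\[
\Delta_{J_n}(t)=1-(t^n+t^{-n})(t-2+t^{-1}).
\]
In particular, $J_n\neq K$.
\end{thm}

\subsection{Constructing the knots}

Let $F$ be the genus one Seifert surface of $K$ formed by two disks and three twisted bands. The bands with $5$ and $-3$ half-twists together form a Hopf band. Its core $b$ is therefore unknotted, with surface framing $\pm1$.

Choose an arc $\delta\subset F$ that runs from $\partial F$ to a point $x\in b$ and is otherwise disjoint from $b$. Let $\mu$ be a meridian of $K$ that bounds a disk meeting $F$ in $\delta$.

In $S^3_0(K)$, the surface $F$ caps off to a torus $T$. Identify a neighborhood of $T$ with $(\mathbf R^2/\Z^2)\times[0,1]$, in such a way that $b$ is a straight closed curve and $\mu$ meets the neighborhood in $\{x\}\times[0,1]$. For $\eta=\pm1$, the formula
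\[
(z,s)\longmapsto(z+\eta s[b],s)
\]
extends by the identity to an orientation-preserving homeomorphism $\tau_\eta$ of $S^3_0(K)$.

The curve $c=\tau_\eta(\mu)$ lies in $S^3\setminus K$. It is obtained from $\mu$ by replacing the vertical segment with a helix in $b\times[0,1]$. Shrinking the rest of $\mu$ across its spanning disk shows that $c$ is isotopic to $b$ in $S^3$. So $c$ is unknotted, and $\lk(K,c)=\pm1$.

Let $\mu'$ be a $0$-framed parallel copy of $\mu$ that crosses $F$ slightly beyond $x$. Let $b'\subset F$ be the parallel copy of $b$ through that crossing point. The homeomorphism $\tau_\eta$ carries the $0$-framing of $\mu$ to the framing
\[
\lk(\mu+\eta b,\ \mu'+\eta b')=\lk(b,b')+\eta\bigl(\lk(\mu,b')+\lk(b,\mu')\bigr)
\]
of $c$. Here $\lk(b,b')=\pm1$, $\lk(\mu,b')=0$ and $\lk(b,\mu')=\pm1$. We choose $\eta$ so that the total is zero.

By a slam-dunk, $S^3_n(K)$ is the result of $(0,-1/n)$-surgery on $K\cup\mu$. Applying $\tau_\eta$ shows that it is also the result of $(0,-1/n)$-surgery on $K\cup c$. Removing $c$ by a Rolfsen twist produces a knot $J_n$ with
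\begin{equation}\label{eq:share}
S^3_n(J_n)\cong S^3_n(K).
\end{equation}

\subsection{Proof of Theorem~\ref{thm:BM}}

It remains to compute $\Delta_{J_n}$. Let $\Delta(t,y)$ be the Alexander polynomial of the link $K\cup c$, where $t$ and $y$ correspond to the meridians of $K$ and $c$. We write $\doteq$ for equality up to a unit.

The exterior $H$ of $F$ is a handlebody. Its fundamental group is $\langle x_1,x_2,x_3\mid x_1x_2x_3=1\rangle$, where the $x_i$ are meridians of the bands. For a pretzel surface with $2k_i+1$ half-twists in the $i$th band, the push-offs of the standard generators of $\pi_1(F)$ to one side are
\[
x_1^{k_1+1}x_2^{-k_2}\qquad\text{and}\qquad x_2^{k_2+1}x_3^{-k_3};
\]
compare \cite{CT}. In our case $(k_1,k_2,k_3)=(2,-2,1)$, so these words are
\[
u=x_1^3x_2^2,\qquad w=x_2^{-1}x_1x_2 .
\]

Push the helix of $c$ to the other side of $F$. Then $c\cap H$ is a boundary-parallel arc, and its complement in $H$ has free fundamental group on $x_1$, $x_2$ and a meridian $y$ of $c$. The link group is an HNN extension of this free group. The associated subgroup on the first side is generated by $u$, $w$ and $y$.

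The curve $b$ runs through the first two bands in opposite directions. So, after possibly inverting $y$, the abelianization sends $x_1$ to $y$ and $x_2$ to $y^{-1}$. Fox calculus now gives
\[
(t-1)\Delta(t,y)\doteq\det(tM_+-M_-),
\]
where $M_\pm$ are $3\times3$ matrices over $\Z[y^{\pm1}]$. One of them is the Fox matrix of $(u,w,y)$, whose determinant is
\[
\det\begin{pmatrix}1+y+y^2& y^2+y^3\\ y& y^2-y\end{pmatrix}=-y(1+y^2).
\]
Thus $\Delta$ has span at most $2$ in $t$, and one of its extreme coefficients is a unit times $y+y^{-1}$.

By the Torres conditions, $\Delta(t,1)\doteq\Delta_K(t)=-2t+5-2t^{-1}$ and $\Delta(1,y)\doteq1$. So the span is exactly $2$. Normalize $\Delta$ so that its $t$-degrees run from $-1$ to $1$ and $\Delta(1,y)=1$. The symmetry of $\Delta$ then gives
\[
\Delta(t,y)=1+A(y)(t-1)+A(y^{-1})(t^{-1}-1),\qquad A(y)=-y^j(y+y^{-1}),
\]
for some integer $j$.

Twisting along $c$ does not change the link exterior, so the Torres conditions also give $\Delta_{J_n}(t)=\Delta(t,t^{\pm n})$. Differentiating twice, we obtain
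\[
a_2(J_n)=-2\mp4jn.
\]
By \eqref{eq:share}, we have $a_2(J_n)=a_2(K)=-2$, and so $j=0$. This is the stated formula for $\Delta_{J_n}$. Its degree is $|n|+1\geq2$, so $J_n\neq K$. This proves Theorem~\ref{thm:BM}, and with it Theorem~\ref{thm:complete}. \qed

\end{document}
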